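\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sP}{\mathcal P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Des}{\operatorname{\mathfrak{Des}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}

\title{Homotopy Theory of Free Probability Spaces\\[4pt]
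\large Free independence and homotopy double Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Park's homotopy probability theory, classical cumulants are $L_\infty$-morphisms and Boolean cumulants are $A_\infty$-morphisms. The theory belonging to free independence was left open. We show that it is given by homotopy double Lie algebras, and that no operad can take their place. Free cumulants, scalar or with values in a finite dimensional symmetric Frobenius algebra, are exactly the components of an $\infty$-morphism. The planar loop equations of a multi-matrix model say precisely that the free cumulants form a morphism out of an explicit differential graded double Lie algebra. We determine all solutions of these equations for a very general potential of any even degree $d\ge4$ in $m\ge3$ variables. They form an infinite dimensional affine space, and we count its coordinates of each length exactly.
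\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. The first is to identify the homotopy theory that belongs to free independence. The second is to find out how much of the law of non-commuting random variables is fixed by the symmetries of their expectation.

Both questions come from homotopy probability theory \cite{Park,DPT}. There an expectation is a cochain map out of a complex that carries a product, and neither the differential nor the expectation has to respect the product. The two defects are recorded by a homotopy algebra and an $\infty$-morphism, called descendants. For classical independence the descendant of the expectation is an $L_\infty$-morphism, whose components are the classical cumulants. For Boolean independence it is an $A_\infty$-morphism. Park predicted a third theory of this kind for Voiculescu's free independence and left its identification open \cite[Section 1]{Park}.

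The closest earlier work is due to Drummond-Cole. In \cite{DC1} he built a cooperad of non-crossing words whose cumulant morphism contains the free cumulants. He pointed out that it contains other quantities too, among them the Boolean cumulants, that it does not reach operator-valued cumulants, and that no familiar cooperad seemed to be suitable. In \cite{DC2} he treated operator-valued cumulants in a different formalism, without differentials or homotopies.

We show that the unwanted quantities are unavoidable. An operadic theory whose mixed cumulants vanish on free variables cannot see the fourth cumulant of a single variable. The remedy is to allow operations with as many outputs as inputs, $V^{\otimes n}\to W^{\otimes n}$. For $W$ the ground field this makes no difference to an individual operation, but it changes the law of composition: a non-crossing partition is now followed by its Kreweras complement. The resulting homotopy algebras are a shifted and ordered form of the homotopy double Lie algebras of non-commutative Poisson geometry \cite{VdB,Sch}, which are part of the theory of pre-Calabi--Yau structures \cite{KTV,LV}. Thus the three notions of independence correspond to Lie, associative and double Lie algebras.

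The second output also accounts for the symmetries of a free expectation. Integration by parts in a multi-matrix model gives, in the limit of large matrices, the planar loop equations
\begin{equation}\label{loop}
\tau(p\,D_iV)=(\tau\otimes\tau)(\partial_ip).
\end{equation}
They are quadratic in $\tau$, so they cannot say that $\tau$ is a cochain map for a differential chosen independently of $\tau$. We show that they say that the free cumulants of $\tau$ form a morphism of homotopy double Lie algebras.

In the commutative theory, a large enough infinitesimal symmetry fixes the law up to finitely many constants. Whether \eqref{loop} does the same is a basic question for the matrix bootstrap. Lin \cite[Section 2.1]{Lin} argued that it does, because the equations far outnumber the unknowns. He noted that degeneracies could spoil this argument and asked for a way to compute the number of undetermined moments. Kazakov and Zheng \cite[Appendix F]{KZ} observed in examples that the number grows with the cutoff. We compute it exactly for very general potentials of even degree in at least three variables, and find that it grows exponentially. The main step is a vanishing theorem for the cyclic words of Ginzburg's differential graded algebra \cite{Gi}. We prove it by bounding a Laplacian from below, in the spirit of Bochner and Garland \cite{Ga}. The closest precedent we know is the computation by Herscovich and Solotar \cite{HS} for Yang--Mills algebras, which uses quite different methods.

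Our results have three limits. Operator-valued cumulants are treated only over finite dimensional symmetric Frobenius algebras; these include all finite dimensional $C^*$-algebras. The count of solutions does not cover two matrices or odd degree. Finally, probability spaces are algebraic throughout, and no positivity is imposed.

\section{Summary}

We begin with the obstruction. Operadic cumulants are defined in Section \ref{s:operad}.

\begin{main}\label{A}
Consider the cumulants defined by an operad and a natural system of correlations on associative algebras. Suppose that, in every tracial probability space, the mixed cumulants of free variables vanish in orders at most four. Then, in every such space, the fourth cumulant of every single variable is zero.
\end{main}

A \emph{double map} $\phi$ from $V$ to $W$ is a sequence of linear maps $\phi_n:V^{\otimes n}\to W^{\otimes n}$. Double maps compose by the rule
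\begin{equation}\label{comp}
(\psi\bullet\phi)_n=\sum_{\pi\in NC(n)}\psi_{\pi^c}\circ\phi_\pi ,
\end{equation}
where $\pi^c$ is the Kreweras complement of the non-crossing partition $\pi$. Double $sL_\infty$-algebras are the square-zero infinitesimal symmetries for this composition. A \emph{free homotopy probability algebra} is a cochain complex with a double map $M$ to itself such that $M_1=\id$. For an associative algebra we take $M_n(a_1,\dots,a_n)=1\otimes\dots\otimes1\otimes a_1\cdots a_n$.

\begin{main}\label{B}
There is a functor $\Des$ from free homotopy probability algebras to double $sL_\infty$-algebras which preserves homotopies and has the following properties.
\begin{enumerate}
\item The components of the descendant of an expectation are exactly its free cumulants. The same holds for the operator-valued free cumulants of a conditional expectation onto a finite dimensional symmetric Frobenius algebra.
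\item Every descendant algebra is quasi-isomorphic to its cohomology with zero structure.
\item The moments and cumulants of homotopical random variables are homotopy invariants, and they satisfy the free moment-cumulant formula.
\end{enumerate}
\end{main}

Functoriality gives a free law of total cumulance (Corollary \ref{total}). Next, let $A=\kk\langle x_1,\dots,x_m\rangle$ and let $V$ be a potential, that is, an element of $A_\cyc=A/[A,A]$.

\begin{main}\label{C}
There is an explicit differential graded double Lie algebra $\mathfrak g_V=A\oplus\bigoplus_i\kk\theta_i$, depending only on $V$, such that a normalized trace on $A$ satisfies \eqref{loop} if and only if its free cumulants form an $\infty$-morphism $\mathfrak g_V\to\kk$.
\end{main}

Our last theorem describes all these morphisms. Write $J_W=A/(D_1W,\dots,D_mW)$ for the Jacobi algebra of $W$, and $\varphi$ for Euler's function.

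\begin{main}\label{D}
Let $\kk=\C$, let $m\ge3$, and let $d\ge4$ be even. Let $W$ be a homogeneous potential of degree $d$, outside a certain countable union of proper algebraic subsets. Choose a set $\mathcal B$ of cyclic words which is a basis of the part of positive degree of $J_W/[J_W,J_W]$. Then the following hold for every potential $V=W+(\text{terms of lower degree})$.
\begin{enumerate}
\item Every function $\mathcal B\to\C$ is the restriction of exactly one normalized trace satisfying \eqref{loop}. Each moment of this trace is a polynomial in the prescribed values.
\item The number $h_L$ of words of length $L$ in $\mathcal B$ is given by
\[
\sum_{L\ge1}h_Lq^L=-q^d-\sum_{e\ge1}\frac{\varphi(e)}e\log\big(1-mq^e+mq^{e(d-1)}-q^{ed}\big).
\]
\item We have $h_L=\lambda^L/L+O(\lambda^{L/2})$, where $\lambda\in(m-1,m)$ is the largest real root of $1-mq+mq^{d-1}-q^d$.
\end{enumerate}
\end{main}

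The self-adjoint potentials are a real form of the space of all potentials, so the theorem applies to Lebesgue-almost every self-adjoint $W$. For three matrices and a quartic potential, the numbers $h_L$ are $3,6,8,15,27,61,123,286,\dots$

The paper proceeds as follows. Section \ref{s:prel} proves Theorem \ref{A} and sets up double $sL_\infty$-algebras. Section \ref{s:free} proves Theorem \ref{B}. Section \ref{s:sym} is about symmetries and proves Theorems \ref{C} and \ref{D}.

\section{Conventions}

The ground field $\kk$ has characteristic zero. Differentials have degree $1$, and the Koszul sign rule is used throughout. We write $[n]=\{1,\dots,n\}$ and $P(S)$ for the set of partitions of a finite set $S$.

We identify a non-crossing partition $\pi\in NC(n)$ with the permutation whose cycles are its blocks, each taken in increasing order. For $\emptyset\ne S\subset[n]$, let $\gamma_S$ be the increasing cycle on $S$, and put $\gamma_n=\gamma_{[n]}$. The length $\len\sigma$ of a permutation of $[n]$ is $n$ minus its number of cycles. The Kreweras complement is $\pi^c=\pi^{-1}\gamma_n$. We use two standard facts \cite{Bi,NS}.
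\begin{enumerate}
\item[(NC1)] Let $\rho\in NC(n)$. The factorizations $\rho=\pi\sigma$ into permutations with $\len\rho=\len\pi+\len\sigma$ correspond to the $\pi\in NC(n)$ that refine $\rho$. The factor $\sigma$ is non-crossing, and it is obtained by taking the complement of $\pi$ inside each block of $\rho$.
\item[(NC2)] Conjugation by $\gamma_n$ preserves $NC(n)$ and commutes with the complement.
\end{enumerate}
For maps $\phi_r:V^{\otimes r}\to W^{\otimes r}$ of degree $0$, the map $\phi_\pi:V^{\otimes n}\to W^{\otimes n}$ applies $\phi_{|S|}$ to the tensor positions in each block $S$ of $\pi$. For maps $\ell_r:V^{\otimes r}\to V^{\otimes r}$, the map $\ell_S$ applies $\ell_{|S|}$ to the positions in $S$ and the identity elsewhere.

A probability space is a unital associative algebra with a linear form $\tau$ such that $\tau(1)=1$. Its free cumulants are defined by
\begin{equation}\label{mc}
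\tau(a_1\cdots a_n)=\sum_{\pi\in NC(n)}\kappa_\pi(a_1,\dots,a_n).
\end{equation}
We recall the following from \cite{NS}. Families are free exactly when their mixed cumulants vanish. A cumulant of order at least two vanishes if one argument is $1$. The form $\tau$ is a trace exactly when its cumulants are cyclically invariant. On a free algebra, any cyclically invariant cumulants of the generators define a trace.

\section{Preludes}\label{s:prel}

\subsection{Why operads are not enough}\label{s:operad}

We recall the operadic framework of \cite{DPT,DC1}, in dual form. Let $\sP$ be an operad with $\sP(1)=\kk$. A \emph{natural system of correlations} is a choice of an element of $\sP(n)$ for each $n$, equal to the identity for $n=1$. By relabelling, it gives an element $p_o\in\sP(S)$ for each total order $o$ of a finite set $S$. Put $\zeta_S=\sum_op_o$; this element is symmetric, and we write $\zeta_n=\zeta_{[n]}$. For random variables $a_s$, $s\in S$, let $a_o$ be their product in the order $o$. The \emph{operadic cumulants} $\mathcal K(a_S)\in\sP(S)$ are defined recursively by
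\begin{equation}\label{opcum}
\sum_o\tau(a_o)\,p_o=\sum_{\{S_1,\dots,S_r\}\in P(S)}\zeta_r\big(\mathcal K(a_{S_1}),\dots,\mathcal K(a_{S_r})\big).
\end{equation}
The commutative operad with $p_o=1/|S|!$ gives classical cumulants. The associative operad with $p_o=o$ gives Boolean cumulants. In \cite{DC1}, $\sP$ is dual to the cooperad of non-crossing words, and $p_o$ is the coefficient of $a_o$ in the correlation map.

The hypothesis of Theorem \ref{A} is that $\mathcal K(a_S)=0$ whenever $\tau$ is a trace, $|S|\le4$, and the variables split into two non-empty free families. The conclusion is that $\mathcal K(a,a,a,a)=0$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $|S|\le4$, and let $\tau$ range over the traces of the free algebra on the $a_s$. For a cyclic order $u$ of a subset of $S$, let $y_u$ be the free cumulant of the corresponding variables in that order. The $y_u$ are independent parameters. Let $q_u$ be the sum of the $p_o$ over the total orders $o$ that represent $u$.

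By \eqref{mc} and \eqref{opcum}, $\mathcal K(a_S)$ is a linear combination of monomials $y_{u_1}\cdots y_{u_r}$ whose supports partition $S$. Fix such a monomial with $r\ge2$. Choose $\tau$ with $y_{u_1}=\dots=y_{u_r}=1$ and all other cumulants of the generators zero. Then $\mathcal K(a_S)$ equals the coefficient of that monomial. The supports are free families, so the coefficient is zero. On the right of \eqref{opcum}, monomials with $r=1$ arise only from the one-block partition. Hence
\begin{equation}\label{lin}
\mathcal K(a_S)=\sum_uy_u\,q_u ,
\end{equation}
summed over the cyclic orders of $S$.

Write $*$ for the commutative operation $\zeta_2$. Comparing coefficients of $y_{u_1}y_{u_2}$ in \eqref{opcum} gives $q_{u_1}*q_{u_2}=\sum q_u$. Here $u$ runs over the cyclic orders that restrict to $u_1$ and $u_2$ and in which the two supports do not cross. In particular,
\[
(q_1*q_2)*q_3=q_{123}+q_{132}=\zeta_3 .
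\]
Since $\zeta_3$ is symmetric, $*$ is associative. But
\[
(q_{12}*q_3)*q_4=\zeta_4,\qquad q_{12}*(q_3*q_4)=q_{12}*q_{34}=\zeta_4-q_{1324}-q_{1423}.
\]
Thus $q_{1324}+q_{1423}=0$, and likewise for the other two pairings of $[4]$. Each cyclic order of $[4]$ makes exactly one pairing cross. Adding the three relations gives $\zeta_4=0$. By \eqref{lin}, $\mathcal K(a,a,a,a)=\kappa_4(a,a,a,a)\,\zeta_4=0$.
\end{proof}

\subsection{The category and homotopy category of double $sL_\infty$-algebras}

\begin{definition}
Let $V,W$ be graded vector spaces and $\Lambda$ a graded commutative algebra. A \emph{double map} from $V$ to $W$ over $\Lambda$ is a sequence of degree $0$ maps $\phi_n:V^{\otimes n}\to\Lambda\otimes W^{\otimes n}$, $n\ge1$, extended $\Lambda$-linearly. Composition is defined by \eqref{comp}. Unless we say otherwise, $\Lambda=\kk$. A linear map $f$ of degree $0$ is regarded as the double map $(f,0,0,\dots)$.
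\end{definition}

For $V=W=\kk$, formula \eqref{comp} is the boxed convolution of Nica and Speicher \cite{NS}. To organize it, let $N_n$ be the algebra with basis $[\pi]$, $\pi\in NC(n)$, and product
\[
[\sigma][\pi]=\begin{cases}[\pi\sigma]&\text{if }\pi\sigma\in NC(n)\text{ and }\len(\pi\sigma)=\len\pi+\len\sigma,\\0&\text{otherwise.}\end{cases}
\]
It is associative by (NC1); compare the partial monoid of \cite{EFKP}. For each $n$ put
\[
\widehat\phi=\sum_{\pi\in NC(n)}\phi_\pi\otimes[\pi].
\]
We call the coefficient of $[\gamma_n]$ in such a sum its \emph{top coefficient}.

\begin{lemma}\label{hat}
We have $\widehat{\psi\bullet\phi}=\widehat\psi\,\widehat\phi$. Double maps form a category, and $\phi$ is invertible if $\phi_1$ is.
\end{lemma}
\begin{proof}
By (NC1), the coefficient of $[\rho]$ in $\widehat\psi\,\widehat\phi$ is $\sum_{\pi\le\rho}\psi_{\pi^{-1}\rho}\phi_\pi$. This sum factors over the blocks of $\rho$ and equals $(\psi\bullet\phi)_\rho$. Associativity follows on taking top coefficients. The terms of \eqref{comp} that contain a component of order $n$ are $\psi_n\phi_1^{\otimes n}$ and $\psi_1^{\otimes n}\phi_n$. So left and right inverses can be found recursively.
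\end{proof}

For a sequence $\ell$ of maps $\ell_n:V^{\otimes n}\to V^{\otimes n}$ of degree $1$, put
\[
\widehat\ell=\sum_{\emptyset\ne S\subset[n]}\ell_S\otimes[\gamma_S].
\]
If $\varepsilon$ is a parameter of degree $-1$, so that $\varepsilon^2=0$, then $\widehat{\id+\varepsilon\ell}=1+\varepsilon\widehat\ell$. Let $\Omega=\kk[s,ds]$ be the polynomial forms on the line, with differential $d_\Omega$.

\begin{definition}
A \emph{double $sL_\infty$-algebra} is a pair $(V,\ell)$ with $\widehat\ell^{\;2}=0$ for all $n$. A \emph{morphism} $(V,\ell)\to(V',\ell')$ is a double map with $\widehat\ell'\,\widehat\phi=\widehat\phi\,\widehat\ell$ for all $n$. It is a \emph{quasi-isomorphism} if $\phi_1$ is one. A \emph{homotopy} is a double map over $\Omega$ with
\begin{equation}\label{hom}
d_\Omega\widehat\phi+\widehat\ell'\,\widehat\phi=\widehat\phi\,\widehat\ell .
\end{equation}
Its values at $s=0$ and $s=1$ are morphisms, and such pairs generate the relation of being \emph{homotopic}.
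\end{definition}

By Lemma \ref{hat}, morphisms compose, and the composite of a homotopy with a morphism is a homotopy. So there is a homotopy category. We impose no conditions involving units.

\begin{lemma}\label{top}
Each of the three equations in the definition holds for all $n$ as soon as its top coefficient does for all $n$.
\end{lemma}
\begin{proof}
For a double map $\phi$ and a sequence $\xi$ of maps of degree $1$, write $\widehat{\phi+\varepsilon\xi}=\widehat\phi+\varepsilon\widehat\xi_\phi$. The sum $\widehat\xi_\phi$ is linear in $\xi$ and has top coefficient $\xi_n$. It therefore vanishes if all its top coefficients do. Applying Lemma \ref{hat} to $\phi\bullet(\id+\varepsilon\ell)$ and $(\id+\varepsilon\ell')\bullet\phi$ shows that $\widehat\phi\,\widehat\ell$ and $\widehat\ell'\widehat\phi$ have this form. So does $d_\Omega\widehat\phi$, with $\xi=d_\Omega\phi$.

For the first equation take a second parameter $\varepsilon'$. Then
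\[
(\id+\varepsilon\ell)\bullet(\id+\varepsilon'\ell)=\id+(\varepsilon+\varepsilon')\ell+\varepsilon\varepsilon'\chi
\]
for some sequence $\chi$. Since $(\varepsilon+\varepsilon')^2=0$, Lemma \ref{hat} gives $\widehat\ell^{\;2}=\pm\sum_S\chi_S\otimes[\gamma_S]$, with top coefficient $\pm\chi_n$.
\end{proof}

If $\ell_n=0$ for $n\ge3$, the equations say that $\ell_1$ is a differential, that $\ell_2$ anticommutes with $\ell_1\otimes1+1\otimes\ell_1$, and that
\begin{equation}\label{aybe}
\ell_{23}\ell_{12}+\ell_{13}\ell_{23}+\ell_{12}\ell_{13}=0 .
\end{equation}
We call a structure or a double map \emph{cyclic} if its $n$-th component commutes with the cyclic rotation of the tensor factors for every $n$. By (NC2), cyclic double maps are closed under composition and inversion, and the top coefficients above are cyclic when the data are. A cyclic structure with $\ell_n=0$ for $n\ge3$ is a \emph{differential graded double Lie algebra}, with bracket of degree $1$.

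\begin{remark}
Up to signs and degrees, \eqref{aybe} is Aguiar's associative Yang--Baxter equation \cite{Ag}, and in the cyclic case it is Van den Bergh's double Jacobi identity \cite{VdB}. Cyclic structures in general are the analogue, with all operations of degree $1$, of Schedler's homotopy double Lie algebras \cite{Sch}. Notions of $\infty$-morphism for such structures appear in \cite{KTV,LV}. Dropping cyclicity lets us treat non-tracial expectations too.\hfill$\natural$
\end{remark}

A cochain complex $(V,K)$ is a double $sL_\infty$-algebra with $\ell_1=K$ and $\ell_n=0$ for $n\ge2$.

\begin{lemma}\label{abelian}
For cochain complexes $V,V'$ with cohomologies $H,H'$, passing to cohomology identifies the homotopy classes of morphisms $V\to V'$ with $\prod_{n\ge1}\Hom^0(H^{\otimes n},H'^{\otimes n})$.
\end{lemma}
\begin{proof}
By Lemma \ref{top}, a morphism is a sequence of degree $0$ cocycles in the complexes $\Hom(V^{\otimes n},V'^{\otimes n})$, whose differentials we denote by $\delta$. A homotopy is a sequence of $\Omega$-valued cocycles, and its two ends are cohomologous. Conversely, if $\phi^1_n-\phi^0_n=\delta h_n$, then $\phi^0_n+(d_\Omega+\delta)(sh_n)$ is a homotopy. Now use the K\"unneth formula.
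\end{proof}

\section{Free homotopy probability spaces}\label{s:free}

\subsection{The homotopy functor to double $sL_\infty$-algebras}

\begin{definition}
A \emph{free homotopy probability algebra} is a triple $(\sC,M,K)$, where $(\sC,K)$ is a cochain complex and $M$ is a double map from $\sC$ to itself with $M_1=\id$. Its morphisms are cochain maps, and its homotopies are cochain homotopies. The ground field is such an algebra, with $K=0$ and $M_n=1$ for all $n$. A \emph{free homotopy probability space} is a morphism $c:\sC\to\kk$, taken up to homotopy.
\end{definition}

A graded unital associative algebra with any differential is an example, with
\begin{equation}\label{M}
M_n(a_1,\dots,a_n)=1\otimes\dots\otimes1\otimes a_1\cdots a_n .
\end{equation}

\begin{definition}
The \emph{descendant} of $(\sC,M,K)$ is $\Des(\sC)=(\sC,\ell^K)$, and that of a morphism $f:\sC\to\sC'$ is $\Des(f)$, where
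\[
\id+\varepsilon\ell^K=M^{-1}\bullet(\id+\varepsilon K)\bullet M,\qquad\Des(f)=M'^{-1}\bullet f\bullet M .
\]
\end{definition}

Defining descendants by conjugation is the method of \cite{DPT}. For a related construction of homotopy double Poisson structures, see the Koszul hierarchy of \cite{LV}. In the case \eqref{M}, with $K1=0$, we find $\ell^K_1=K$ and
\[
\ell^K_2(a,b)=1\otimes\big(K(ab)-Ka\cdot b-(-1)^{|a|}a\cdot Kb\big).
\]

\begin{theorem}\label{functor}
$\Des$ is a functor to double $sL_\infty$-algebras, and it induces a functor of homotopy categories. Moreover:
\begin{enumerate}
\item there is a quasi-isomorphism $(H,0)\to\Des(\sC)$, where $H$ is the cohomology of $\sC$;
\item for $c:\sC\to\kk$ we have $c^{\otimes n}\circ M_n=\sum_{\pi\in NC(n)}\Des(c)_\pi$. In particular, for a probability space with the structure \eqref{M}, $\Des(\tau)_n$ is the $n$-th free cumulant.
\end{enumerate}
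\end{theorem}
\begin{proof}
By Lemma \ref{hat}, $\widehat{\ell^K}=\widehat M^{-1}\widehat K\widehat M$. Its square is zero, and $M$ is an isomorphism from $\Des(\sC)$ to the complex $(\sC,K)$. Hence $\Des(f)$ is a composite of three morphisms, and $\Des$ preserves identities and composition. By Lemma \ref{abelian}, cochain homotopic maps are homotopic as morphisms, so their descendants are homotopic too.

For (1), choose a quasi-isomorphism of complexes $i:H\to\sC$ and take $M^{-1}\bullet i$. For (2), take the $n$-th component of $M^\kk\bullet\Des(c)=c\bullet M$, using that every $M^\kk_{\pi^c}$ equals $1$. With \eqref{M} this is \eqref{mc}.
\end{proof}

\begin{remark}
If $\tau$ is a trace, we may replace \eqref{M} by its average under cyclic rotation without changing $\tau^{\otimes n}M_n$. The descendant algebra and morphism are then cyclic. So tracial free probability lives entirely among homotopy double Lie algebras in the cyclic sense.\hfill$\natural$
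\end{remark}

\subsection{Homotopical random variables and their laws}

Fix a free homotopy probability space $c:\sC\to\kk$, and let $\iota:H\to\kk$ be the induced map on cohomology.

\begin{definition}
A \emph{space of homotopical random variables} is a graded vector space $U$ with a homotopy class of morphisms $w:(U,0)\to\Des(\sC)$. Its \emph{moments} and \emph{cumulants} are the components of
\[
\mu^w=c\bullet M\bullet w,\qquad\kappa^w=\Des(c)\bullet w .
\]
\end{definition}

For a subspace $U$ of an ordinary probability space, with $w$ the inclusion, these are the joint moments and joint free cumulants.

\begin{theorem}\label{laws}
The components of $M\bullet w$ induce maps $\Pi^w_n:U^{\otimes n}\to H^{\otimes n}$. The assignment $w\mapsto(\Pi^w_n)_n$ is a bijection from homotopy classes to $\prod_n\Hom^0(U^{\otimes n},H^{\otimes n})$, and
\[
\mu^w_n=\iota^{\otimes n}\circ\Pi^w_n=\sum_{\pi\in NC(n)}\kappa^w_\pi .
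\]
In particular, moments and cumulants depend only on the homotopy classes of $w$ and $c$.
\end{theorem}
\begin{proof}
Since $M:\Des(\sC)\to(\sC,K)$ is an isomorphism, the bijection is Lemma \ref{abelian}. The first equality holds because $(c\bullet\phi)_n=c^{\otimes n}\phi_n$ for any double map $\phi$. The second is the identity $\mu^w=M^\kk\bullet\kappa^w$. It determines the cumulants from the moments.
\end{proof}

Thus the homotopy class of $w$ fixes the law up to the linear form $\iota$ on $H^0$, as in the commutative theory.

\subsection{Operator-valued cumulants}

Let $B$ be a finite dimensional unital algebra with a trace $\tr$ such that the pairing $\tr(bb')$ is non-degenerate. Choose bases with $\tr(e^\alpha e_\beta)=\delta^\alpha_\beta$. Let $A$ be a unital algebra containing $B$, and let $E:A\to B$ be a $B$-bimodule map with $E(1)=1$. Generalizing \eqref{M}, put
\[
M^{A/B}_n(a_1,\dots,a_n)=\sum e^{\alpha_1}\otimes\dots\otimes e^{\alpha_{n-1}}\otimes a_1e_{\alpha_1}a_2\cdots e_{\alpha_{n-1}}a_n ,
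\]
and give $B$ the structure $M^{B/B}$.

Speicher's $B$-valued free cumulants $\kappa^B_n$ are defined by $E(a_1\cdots a_n)=\sum_{\pi\in NC(n)}\kappa^B_\pi(a_1,\dots,a_n)$ \cite{Sp}. Here $\kappa^B_\pi$ is evaluated by repeatedly removing an interval block and multiplying the preceding argument on the right by the cumulant of that block. Each $\kappa^B_n$ is a bimodule map on $A^{\otimes_Bn}$.

\begin{theorem}\label{opval}
The descendant of $E:(A,M^{A/B})\to(B,M^{B/B})$ is given by
\[
\Des(E)_n(a_1,\dots,a_n)=\sum e^{\alpha_1}\otimes\dots\otimes e^{\alpha_{n-1}}\otimes\kappa^B_n(a_1e_{\alpha_1},\dots,a_{n-1}e_{\alpha_{n-1}},a_n).
\]
\end{theorem}
\begin{proof}
Call the right side $\phi_n(a)$, and write it as $\sum c_1\otimes\dots\otimes c_n$. For $b_1,\dots,b_n\in B$,
\begin{equation}\label{kernel}
\sum\tr(c_1b_1)\cdots\tr(c_{n-1}b_{n-1})\,c_nb_n=\kappa^B_n(a_1b_1,\dots,a_nb_n).
\end{equation}
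We must show that $M^{B/B}\bullet\phi=E\bullet M^{A/B}$. Pair the $n$-th components with $b_1\otimes\dots\otimes b_n$, using $\tr$ in each position. The right side gives $\tr E(a_1b_1\cdots a_nb_n)$. So it suffices to prove, for each $\pi$ and with $\phi_\pi(a)=\sum c_1\otimes\dots\otimes c_n$, that
\begin{equation}\label{nested}
\sum\prod_{S\in\pi^c}\tr\Big(\prod_{i\in S}c_ib_i\Big)=\tr\kappa^B_\pi(a_1b_1,\dots,a_nb_n).
\end{equation}
The inner products are taken in increasing order.

If $\pi$ has one block, this is the trace of \eqref{kernel}. Otherwise the block with the largest minimum is an interval $I=\{p,\dots,q\}$ with $p>1$. From $\pi^c=\pi^{-1}\gamma_n$ we see three things. The points $p,\dots,q-1$ are singletons of $\pi^c$. The points $p-1$ and $q$ are consecutive in one block of $\pi^c$. Deleting $I$ from $\pi^c$ gives the complement of $\pi\setminus I$. By \eqref{kernel}, the left side of \eqref{nested} is therefore the same expression for $\pi\setminus I$, with $b_{p-1}$ replaced by $b_{p-1}\kappa^B_{|I|}(a_pb_p,\dots,a_qb_q)$. The right side obeys the same recursion.
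\end{proof}

Theorems \ref{functor}, \ref{laws} and \ref{opval} together give Theorem \ref{B}.

Now let $B'\subset B$ be a unital subalgebra on which the trace pairing is non-degenerate. The orthogonal projection $F:B\to B'$ is a $B'$-bimodule map. Write $\kappa^E,\kappa^F,\kappa^{FE}$ for the double maps that Theorem \ref{opval} attaches to the three conditional expectations.

\begin{corollary}[Free law of total cumulance]\label{total}
For every $n$,
\[
\kappa^{FE}_n=\sum_{\pi\in NC(n)}\kappa^F_{\pi^c}\circ\kappa^E_\pi .
\]
\end{corollary}
\begin{proof}
The tensor $\sum F(e^\alpha)\otimes e_\alpha$ is the corresponding tensor of $B'$. Hence $F\bullet M^{B/B}=F\bullet M^{B/B'}$ and $FE\bullet M^{A/B}=FE\bullet M^{A/B'}$. So all three double maps are descendants for the structures $M^{A/B}$, $M^{B/B}$ and $M^{B'/B'}$. Now apply functoriality.
\end{proof}

For $B'=\kk$ and $\tr1=1$, this expresses scalar free cumulants as free cumulants of $B$-valued ones. A different analogue of Brillinger's classical formula, using nested cumulants, is due to Lehner \cite{Le}.

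\section{Infinitesimal symmetries of a free expectation}\label{s:sym}

Let $A=\kk\langle x_1,\dots,x_m\rangle$. On a word $w$, the free difference quotient \cite{Voi} and the cyclic derivative are
\[
\partial_iw=\sum_{w=ux_iv}u\otimes v,\qquad D_iw=\sum_{w=ux_iv}vu .
\]
We write $\partial_ip=p'\otimes p''$, omitting the sum. For every potential $V$, inspection of a single cyclic word gives
\begin{equation}\label{hess}
\sum_i[x_i,D_iV]=0,\qquad\partial_iD_jV=\mathrm{flip}(\partial_jD_iV).
\end{equation}
In this section a trace is always normalized by $\tau(1)=1$. The planar loop equations are the vanishing, for all $i$ and $p$, of
\[
\sE_i(p)=\tau(p\,D_iV)-(\tau\otimes\tau)(\partial_ip).
\]

\subsection{The homotopical realization of the loop equations}

Put $\mathfrak g_V=A\oplus\bigoplus_i\kk\theta_i$, with $A$ in degree $0$ and $|\theta_i|=-1$. The only non-zero operations are
\[
\ell_1\theta_i=D_iV,\qquad\ell_2(\theta_i\otimes p)=-p'\otimes p'',\qquad\ell_2(p\otimes\theta_i)=-p''\otimes p'\qquad(p\in A).
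\]
We extend the free cumulants of a trace $\tau$ by zero on arguments $\theta_i$. This gives a cyclic double map $\kappa$ from $\mathfrak g_V$ to $\kk$.

\begin{proof}[Proof of Theorem \ref{C}]
The operations are cyclic. The compatibility of $\ell_1$ with $\ell_2$ needs checking only on $\theta_i\otimes\theta_j$, where it is the second identity in \eqref{hess}. Equation \eqref{aybe} needs checking only on inputs with exactly two $\theta$'s. By cyclicity we may take $\theta_i\otimes\theta_j\otimes p$, with $p$ a word. The first term of \eqref{aybe} is zero there. The other two are
\[
-\sum b\otimes a\otimes c\qquad\text{and}\qquad+\sum b\otimes a\otimes c,
\]
both summed over the factorizations $p=ax_jbx_ic$. So $\mathfrak g_V$ is a differential graded double Lie algebra.

By Lemma \ref{top}, $\kappa$ is a morphism to $(\kk,0)$ exactly when $\sum_S\kappa_{\gamma_S^c}\circ\ell_S=0$ for all $n$. For degree reasons this is a condition only on inputs with exactly one $\theta$. By cyclicity we may take $\theta_i\otimes p_2\otimes\dots\otimes p_n$. The complement of $\gamma_{\{1,j\}}$ has the two blocks $\{1,\dots,j-1\}$ and $\{j,\dots,n\}$. Using cyclic invariance of $\kappa_{j-1}$, the condition becomes
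\begin{equation}\label{cumloop}
\kappa_n(D_iV,p_2,\dots,p_n)=\sum_{j=2}^n\kappa_{j-1}(p_2,\dots,p_{j-1},p_j')\,\kappa_{n-j+1}(p_j'',p_{j+1},\dots,p_n).
\end{equation}

Consider the sum \eqref{mc} for the variables $D_iV,p_2,\dots,p_n$. Its value is $\tau(p_2\cdots p_n\,D_iV)$. Now replace the cumulant of the block containing $1$ by the corresponding right side of \eqref{cumloop}. The new sum runs over pairs $(\pi,j)$, where $j\ne1$ lies in the block of $1$. Cutting that block at $j$ is a bijection from these pairs to triples consisting of $j$, a non-crossing partition of $\{2,\dots,j\}$, and a non-crossing partition of $\{j,\dots,n\}$. So the new sum equals
\[
\sum_j\tau(p_2\cdots p_{j-1}p_j')\,\tau(p_j''p_{j+1}\cdots p_n)=(\tau\otimes\tau)\,\partial_i(p_2\cdots p_n).
\]
Thus \eqref{cumloop} implies \eqref{loop}. Conversely, if \eqref{loop} holds, the two sums agree, and \eqref{cumloop} follows by induction on $n$.
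\end{proof}

When all the $p_j$ are generators, \eqref{cumloop} reduces to the known description of conjugate variables by cumulants \cite{NSS}.

\begin{example}
Take $m=1$ and $V=x^2/2$, and let $\kk e$ be a line in degree $0$ with zero structure. Define a double map from $\kk e$ to $\mathfrak g_V$ over $\Omega$ by
\[
w_1(e)=(1-s)x-ds\,\theta,\qquad w_2(e\otimes e)=(2s-s^2)\,1\otimes1,\qquad w_n=0\quad(n\ge3).
\]
It is a homotopy. For $n=1$, equation \eqref{hom} reads $-ds\,x+ds\,x=0$. For $n=2$ we have $\ell_2(w_1(e)\otimes w_1(e))=-2(1-s)\,ds\,1\otimes1$, which cancels $d_\Omega w_2$. For $n\ge3$, every remaining term applies $\ell_2$ to a pair containing $1$, and so vanishes.

Let $\tau$ solve \eqref{loop}. By Lemma \ref{abelian}, $\kappa\bullet w$ takes the same value at $s=0$ and $s=1$. At $s=0$ its components are $\kappa_n(x,\dots,x)$. At $s=1$ they are $0,1,0,0,\dots$ So one homotopy gives the semicircle law, just as one homotopy gives the Gaussian law in \cite{Park}.\hfill$\natural$
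\end{example}

\subsection{Relations among the loop equations}

From now on $V=W+(\text{terms of lower degree})$, with $W$ homogeneous of degree $d\ge3$. If $p$ has degree $L-d+1$, we say that $\sE_i(p)$ has \emph{level} $L$. It involves only moments of length at most $L$, and those of length $L$ enter only through $\tau(p\,D_iW)$.

The loop equations satisfy two families of identities. The second reflects the co-Jacobi identity for the necklace cobracket of \cite{Sch2}; see \cite{GGHZ} for the role of that cobracket in matrix models.

\begin{lemma}\label{syz}
Let $\tau$ be any trace on $A$, and let $a,u,v$ be words. Then
\begin{gather*}
\sum_i\sE_i(ax_i-x_ia)=0,\\
\sE_j(v\,D_iV\,u)-\sE_i(u\,D_jV\,v)=\sE_j(q)-\sE_i(p),
\end{gather*}
where
\[
p=u\cdot(\tau\otimes\id)\partial_jv+(\id\otimes\tau)\partial_ju\cdot v,\qquad q=v\cdot(\tau\otimes\id)\partial_iu+(\id\otimes\tau)\partial_iv\cdot u .
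\]
\end{lemma}
\begin{proof}
In the first identity, the terms containing $V$ cancel by \eqref{hess}. The terms in which $\partial_i$ hits the extra letter $x_i$ cancel in pairs. The rest is the sum of $\tau(a_1x_i)\tau(a_2)-\tau(a_1)\tau(x_ia_2)$ over all $i$ and all factorizations $a=a_1x_ia_2$. It telescopes to zero.

In the second identity, the terms quadratic in $V$ cancel because $\tau$ is a trace. The terms in which a difference quotient hits $D_iV$ or $D_jV$ cancel by \eqref{hess}. What remains on the left is $\tau(q\,D_jV)-\tau(p\,D_iV)$. So we need $(\tau\otimes\tau)\partial_ip=(\tau\otimes\tau)\partial_jq$. The left side of this equation is
\begin{multline*}
\sum_{\substack{u=u_1x_iu_2\\v=v_1x_jv_2}}\tau(u_1)\tau(v_1)\tau(u_2v_2)+\sum_{\substack{u=u_1x_ju_2\\v=v_1x_iv_2}}\tau(u_2)\tau(v_2)\tau(u_1v_1)\\
+\sum_{v=v_1x_jv_2x_iv_3}\tau(v_1)\tau(v_3)\tau(uv_2)+\sum_{u=u_1x_iu_2x_ju_3}\tau(u_1)\tau(u_3)\tau(u_2v).
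\end{multline*}
This is invariant under exchanging $(i,u)$ with $(j,v)$, which is what we need.
\end{proof}

Ginzburg's differential graded algebra \cite{Gi} of $W$ is $\Gamma=\kk\langle x_i,\theta_i,t\rangle$. The generators have degrees $0,-1,-2$ and weights $1,d-1,d$. The differential is the derivation with
\[
Qx_i=0,\qquad Q\theta_i=D_iW,\qquad Qt=\sum_i(x_i\theta_i-\theta_ix_i).
\]
Let $\Gamma_\cyc$ be its quotient by graded commutators, and $\Gamma_{\cyc,L}$ the part of weight $L$. Then $H^0(\Gamma_\cyc)=J_W/[J_W,J_W]$. The space $\Gamma^{-1}_\cyc$ has a basis of elements $p\,\theta_i$, with $p$ a word. The space $\Gamma^{-2}_\cyc$ is spanned by elements $at$ and $\theta_iu\theta_jv$, and
\begin{equation}\label{Q2}
Q(at)=\sum_i(ax_i-x_ia)\theta_i,\qquad Q(\theta_iu\theta_jv)=(v\,D_iW\,u)\theta_j-(u\,D_jW\,v)\theta_i .
\end{equation}

\begin{proposition}\label{extend}
Let $L\ge1$, and suppose $H^{-1}(\Gamma_{\cyc,L})=0$. Let $\tau$ be a trace defined on words of length less than $L$, satisfying the loop equations of level less than $L$. Then its extensions to length $L$ that satisfy the equations of level $L$ form a non-empty affine space over the dual of $H^0(\Gamma_{\cyc,L})$.
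\end{proposition}
\begin{proof}
Extend $\tau$ by zero to all longer words. Define a linear form $\sE$ on $\Gamma^{-1}_{\cyc,L}$ by $\sE(p\,\theta_i)=\sE_i(p)$. Compare \eqref{Q2} with Lemma \ref{syz}. The terms coming from $V-W$, and the terms $\sE_i(p)$ and $\sE_j(q)$ of that lemma, have level less than $L$ and so vanish. Hence $\sE$ vanishes on the image of $Q$. By hypothesis it vanishes on the kernel of $Q$. So $\sE=\nu\circ Q$ for a linear form $\nu$ on $\Gamma^0_{\cyc,L}$, the space of cyclic words of length $L$.

Giving $\tau$ the values $\rho$ in length $L$ replaces $\sE$ by $(\nu+\rho)\circ Q$. So the solutions are those $\rho$ for which $\nu+\rho$ annihilates the image of $Q$.
\end{proof}

\subsection{A vanishing theorem}

It remains to find one potential for which the cohomology vanishes. In this subsection $\kk=\C$ and $d=2k$.

\begin{theorem}\label{vanish}
Let $m\ge3$ and $k\ge2$. Let $W_0=\sum_uu^2$, summed over all words $u$ of length $k$. For this potential, $H^{-j}(\Gamma_{\cyc,L})=0$ for all $j\ge1$ and all $L>d$.
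\end{theorem}

\begin{proof}
We have $D_iW_0=d\sum_zzx_iz$, summed over the words $z$ of length $k-1$. After rescaling the $\theta_i$ and $t$, the differential becomes
\begin{gather*}
Q\theta_i=r_i=m^{-(k-1)/2}\sum_zzx_iz,\qquad Qt=e^--e^+,\\
e^-=m^{-1/2}\sum_ix_i\theta_i,\qquad e^+=m^{-1/2}\sum_i\theta_ix_i .
\end{gather*}
With words orthonormal, the $r_i$ are orthonormal, and so are $e^-$ and $e^+$.

\medskip\noindent\emph{Step 1: a complex of tilings.}
Tile the circle $\Z/L$ by intervals of length $1$ labelled $x_i$, of length $d-1$ labelled $\theta_i$, and of length $d$ labelled $t$. Let $\mathcal H$ be the Hilbert space with these tilings as an orthonormal basis. Each tiling comes with an ordering of its $\theta$-tiles, and an odd change of ordering changes the sign.

Put $I_y=[y+1,y+d-1]$. The operator $a_y$ acts on tilings with a tile $\theta_i$ on $I_y$: it moves that tile to the front of the ordering and replaces it by $r_i$. The operator $b_y$ acts on tilings with a tile $t$ on $[y+1,y+d]$: it replaces that tile by $e^--e^+$ and puts the new $\theta$-tile at the front. Both operators kill all other tilings. We call these intervals their \emph{windows}.

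Then $Q=\sum_y(a_y+b_y)$ is a differential on $\mathcal H$, and the coinvariants of $\mathcal H$ under rotation are $\Gamma_{\cyc,L}$. Taking coinvariants of a finite group is exact. So it suffices to show that $\Delta=QQ^*+Q^*Q$ is positive definite in negative degrees.

Let $o,o'$ be among the operators $a_y,b_y$. If their windows are disjoint, then $o$ anticommutes with $o'^*$. If their windows meet and $o\ne o'$, then $oo'^*=0$, because distinct tiles cannot overlap. Hence
\begin{equation}\label{lap}
\Delta=\sum_ya_ya_y^*+\sum_yb_yb_y^*+\sum_{\text{windows of }o,o'\text{ meet}}o'^*o .
\end{equation}
The first sum is non-negative, and we discard it. To estimate the rest we use the following orthogonal projections:
\begin{itemize}
\item $\Theta_y$, onto tilings with a $\theta$-tile on $I_y$;
\item $\Theta^+_y$ and $\Theta^-_y$, onto those in which that tile is followed, respectively preceded, by an $x$-tile;
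\item $P^+_y$ and $P^-_y$, onto vectors in which that tile and that $x$-tile form $e^+$, respectively $e^-$;
\item $S_y$, onto tilings in which that tile is followed by a $\theta$-tile;
\item $T_y$, onto tilings with a $t$-tile on the window of $b_y$.
\end{itemize}
We also use an elementary inequality. If $\Pi,\Pi'$ are orthogonal projections and $X=\Pi'X\Pi$, then
\begin{equation}\label{cs}
X+X^*\ge-\|X\|\,(\Pi+\Pi').
\end{equation}
The terms of \eqref{lap} with $o=o'$ in the last sum are $a_y^*a_y=\Theta_y$ and $b_y^*b_y=2T_y$.

\medskip\noindent\emph{Step 2: the norm of a hop.}
Two distinct intersecting windows of length $d-1$ can be written as $I_y$ and $I_{y+s}$, with $1\le s\le d-2$. We claim that
\begin{equation}\label{hop}
\|a_{y+s}^*a_y\|\le m^{-\min(s-1,\;d-1-s)} .
\end{equation}
The two windows may overlap at both ends.

Take $y=0$. For $z\in\Z/L$ let $\langle z\rangle$ be the edge $\{z,z+k\}$. These edges are distinct because $L>2k$. Let $G_s=\{\langle z\rangle:s+1\le z\le s+k-1\}$, a matching of all the sites of $I_s$ except its centre. The operator $a_s$ is a partial isometry. Its range consists of the vectors with $x$-tiles on $I_s$ in which each edge of $G_s$ carries the unit vector $\beta=m^{-1/2}\sum_ix_i\otimes x_i$. So $\|a_s^*a_0\|$ is the norm of the product of the two range projections. That norm factors over the components of the graph $G_0\cup G_s$.

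An edge common to both matchings is a component and contributes $1$. Along any other component the edges alternate between $G_0$ and $G_s$. Such a component is not a cycle. If it were, the set of $z\in[1,k-1]$ with $\langle z\rangle$ in the cycle would be stable under adding $2k$ modulo $L$. But $z+2k$ can be congruent to an element of $[1,k-1]$ only if that element is $z+2k-L<z$. This is impossible for the least $z$.

So the component is a path. Contracting the vectors $\beta$ along a path of $g$ edges gives $m^{-g/2}$ times the identity of $\C^m$ if $g$ is even, and $m^{-(g-1)/2}\beta$ if $g$ is odd. The path therefore contributes $m^{-\lfloor g/2\rfloor}$. Each integer $z$ with $1\le z\le k-1$ and $s+1\le z+k\le s+k-1$ gives a pair of consecutive edges $\langle z\rangle\in G_0$, $\langle z+k\rangle\in G_s$. Different $z$ give disjoint pairs, and there are $\min(s-1,d-1-s)$ of them. This proves \eqref{hop}.

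\medskip\noindent\emph{Step 3: short hops.}
Direct contraction shows that $\langle x_pr_j,\,r_ix_l\rangle=\delta_{il}\delta_{pj}/m$. Thus $a_{y+1}^*a_y$ replaces $e^+$ by $e^-$ on the window of $b_y$ and kills the orthogonal complement. It cancels the cross terms of $b_yb_y^*$:
\[
b_yb_y^*+a_{y+1}^*a_y+a_y^*a_{y+1}=P^+_y+P^-_{y+1}.
\]
Now let $2\le s\le k-1$, and again take $y=0$. The edge $\langle k\rangle$ lies in $G_s$. It joins the centre of $I_0$, which carries the label of the $\theta$-tile, to the site just after $I_0$. Hence $a_s^*a_0=a_s^*a_0P^+_0$. In the same way, $\langle s\rangle\in G_0$ gives $a_s^*a_0=P^-_sa_s^*a_0$. By \eqref{cs} and \eqref{hop}, these hops and their adjoints contribute at least
\[
-\Big(\sum_{s=2}^{k-1}m^{1-s}\Big)\sum_y(P^+_y+P^-_y).
\]
The sum in parentheses is less than $1$. So the terms $b_yb_y^*$ and the hops with $s\le k-1$ have a non-negative total.

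\medskip\noindent\emph{Step 4: long hops.}
For $k\le s\le d-2$ we have $a_{y+s}^*a_y=\Theta^-_{y+s}\,a_{y+s}^*a_y\,\Theta^+_y$. Indeed, the site just after $I_y$ lies in $I_{y+s}$, and the site just before $I_{y+s}$ lies in $I_y$. By \eqref{cs} and \eqref{hop}, these hops and their adjoints contribute at least
\[
-c\sum_y(\Theta^+_y+\Theta^-_y),\qquad\text{where}\quad c=\sum_{j=1}^{k-1}m^{-j},\qquad\frac1m\le c<\frac12 .
\]
If a pair of windows has two descriptions, counting it twice only weakens this bound.

\medskip\noindent\emph{Step 5: the remaining terms with $t$.}
In $b_{y'}^*b_y$ with $y'\ne y$, the second window shares exactly one of the two tiles created by $b_y$. The effect is to exchange $t$ with a neighbouring $x$-tile or $\theta$-tile, with coefficient $\pm1/m$. Each side of a $t$-tile has only one neighbour. So by \eqref{cs}, these terms contribute at least $-\frac2m\sum_yT_y$.

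In $a_{y'}^*b_y$, the window $I_{y'}$ consists of the $x$-tile created by $b_y$ and $d-2$ further $x$-tiles. For each $y$ there is one such term on each side. The term on the right sends $t$ followed by a word $u$ to
\[
\pm m^{-1/2}\sum_{i,j}\langle r_j,x_iu\rangle\,\theta_i\theta_j .
\]
Here $\langle r_j,x_iu\rangle=\langle r_{ij},u\rangle$, where $r_{ij}=m^{-(k-1)/2}\sum_zzx_jx_iz$ is summed over words $z$ of length $k-2$. The $r_{ij}$ are orthogonal and have norm $m^{-1/2}$, so this term has norm $1/m$. The term on the left is its mirror image. By \eqref{cs}, these terms and their adjoints contribute at least $-\frac2m\sum_y(T_y+S_y)$.

\medskip\noindent\emph{Step 6: conclusion.}
Each side of a $\theta$-tile has only one neighbour, so
\[
\sum_y(\Theta^+_y+\Theta^-_y+2S_y)\le2\sum_y\Theta_y .
\]
Adding all the estimates and using $1/m\le c$, we obtain
\[
\Delta\ \ge\ (1-2c)\sum_y\Theta_y+\Big(2-\frac4m\Big)\sum_yT_y .
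\]
Both coefficients are positive for $m\ge3$. Every tiling of negative degree contains a $\theta$-tile or a $t$-tile, so the theorem follows.
\end{proof}

\subsection{The space of solutions}

\begin{proof}[Proof of Theorem \ref{D}]
For fixed $L$, the complex $\Gamma_{\cyc,L}$ is finite dimensional and its differential depends polynomially on $W$. So vanishing of a given cohomology group is a Zariski open condition on $W$. For $L>d$, Theorem \ref{vanish} shows that exactness in negative degrees holds on a non-empty open set.

For $L<d-1$ there is nothing in negative degrees. For $L=d-1$ and $L=d$, take $W=\sum_ix_i^d$. The map $Q$ on $\Gamma^{-1}_{\cyc,L}$ is then injective, because the cyclic words $x_i^{d-1}$ are distinct, and so are the cyclic words $x_jx_i^{d-1}$. The only other element of negative degree in these weights is $t$, and $Qt=0$ in $\Gamma_\cyc$.

Hence, outside a countable union of proper algebraic subsets, the cohomology of $\Gamma_\cyc$ in negative degrees is one-dimensional, spanned by $t$ in degree $-2$. Fix such a $W$.

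(1) Proposition \ref{extend} applies for every $L$. It shows that exactly one extension to length $L$ takes prescribed values on the words of that length in $\mathcal B$. This extension solves a linear system whose matrix depends only on $W$ and $\mathcal B$. The right side of the system is polynomial in the prescribed values and the shorter moments. Induction on $L$ proves (1).

(2) The Euler characteristic of $\Gamma_{\cyc,L}$ is $h_L+\delta_{L,d}$. We compute it by the usual count of necklaces; compare \cite{EG,HS}. The generators span a space $Y$ with signed Hilbert series $g(q)=mq-mq^{d-1}+q^d$. A rotation of order $e$ has signed graded trace $g(q^e)^{r/e}$ on $Y^{\otimes r}$. Averaging over rotations, we get
\[
\sum_{L\ge1}(h_L+\delta_{L,d})q^L=\sum_{r\ge1}\frac1r\sum_{e\mid r}\varphi(e)\,g(q^e)^{r/e}=-\sum_{e\ge1}\frac{\varphi(e)}e\log\big(1-g(q^e)\big).
\]

(3) Put $R(q)=1-g(q)$, so that $q^dR(1/q)=-R(q)$. We have $R(1/m)>0>R(1/(m-1))$. So $R$ has roots $\lambda^{-1}$ and $\lambda$ with $m-1<\lambda<m$. On the unit circle,
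\[
e^{-ik\vartheta}R(e^{i\vartheta})=2i\big(m\sin(k-1)\vartheta-\sin k\vartheta\big).
\]
The real factor alternates in sign at the $d-2$ extrema of $\sin(k-1)\vartheta$. So the other $d-2$ roots have modulus one. The $j$-th power sum of the roots is therefore $p_j=\lambda^j+O(1)$. By (2), $h_L=\frac1L\sum_{e\mid L}\varphi(e)\,p_{L/e}$ for $L\ne d$, and (3) follows.
\end{proof}

\begin{remark}
Proposition \ref{extend} also applies to the Yang--Mills matrix model, with $W=\sum_{i<j}[x_i,x_j]^2$, $m\ge3$, and arbitrary lower terms. Here $J_W$ is the Yang--Mills algebra, which is Calabi--Yau of dimension three. So $\Gamma$ is a free resolution of $J_W$ \cite{Gi}, and in positive weights $H^{-j}(\Gamma_\cyc)$ is the cyclic homology $HC_j(J_W)$ \cite{FT}. By \cite[Theorem 1.1]{HS}, these groups vanish in weights greater than $4$ for all $j\ge1$. Thus every solution of the loop equations of level at most $4$ extends to a full solution. At each length $L\ge5$ there are exactly $h_L$ new free moments, with $h_L$ given by the formula of Theorem \ref{D} for $d=4$.\hfill$\natural$
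\end{remark}

\begin{remark}
The estimate in Theorem \ref{vanish} fails for $m=2$, since then $c\ge1/2$. We do not know the corresponding count for two matrices in general even degree.\hfill$\natural$
\end{remark}

\end{document}
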